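\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{{\mathcal Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\que}{{\mathbb Q}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bwy}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bo}{{\boldsymbol 0}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Small zeros outside a union of varieties: a short proof]{Small zeros of quadratic forms outside a union of varieties: a short proof}
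\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a quadratic form over a global field $K$ of characteristic not 2, and suppose that $F$ has a nontrivial zero in a subspace $V \subseteq K^N$ outside a finite union $\Z$ of projective varieties. Chan, Fukshansky and Henshaw proved that $F$ then has a linearly independent family of such zeros whose heights are bounded in terms of $F$, $V$ and the degrees of the equations of $\Z$. We deduce their theorem, with smaller exponents and an explicit constant, from Siegel's lemma and a single descent step. The argument treats number fields and function fields together, and assumes no earlier result on small zeros of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Cassels \cite{cassels} showed that an isotropic quadratic form $F$ in $N$ variables over $\que$ has a nontrivial zero of height $\ll H(F)^{(N-1)/2}$. His theorem has since been carried over to all global fields, and Schlickewei \cite{schlickewei} and Vaaler \cite{vaaler} proved versions of it for totally isotropic subspaces; the survey \cite{survey} describes these developments. Another line of work asks for a small zero that avoids a given set. Masser \cite{masser} treated one hyperplane, and Fukshansky \cite{linear} and Dietmann \cite{dietmann} finitely many. Chan, Fukshansky and Henshaw \cite{cfh} then allowed any finite union of projective varieties over a global field. The purpose of this note is to give a short proof of their theorem.

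From now on $K$ denotes a global field of characteristic different from 2. Let $\bS = \{\cS_1,\dots,\cS_J\}$, where each $\cS_i \subset K[X_1,\dots,X_N]$ is a finite set of homogeneous polynomials. In the notation of \cite{cfh}, put
$$\Z_{\bS} = \bigcup_{i=1}^J \{ \bx \in K^N : P(\bx) = 0 \text{ for all } P \in \cS_i \}, \qquad M_{\bS} = \sum_{i=1}^J \max_{P \in \cS_i} \deg P.$$
The heights $H$, $h$, $\HH$ are those of \cite{cfh} and are recalled in Section~\ref{prelim}. The number $C = C(K,L)$ below is the constant \eqref{C} of Siegel's lemma.

\begin{thm} \label{main}
Let $V \subseteq K^N$ be a subspace of dimension $L$ and $F$ a nonzero quadratic form on $K^N$. Denote by $m$ the common dimension of the maximal totally isotropic subspaces of $(V,F)$. If $V \setminus \Z_{\bS}$ contains a nontrivial zero of $F$, then it contains $m$ linearly independent zeros $\bx_1,\dots,\bx_m$ of $F$ with
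$$H(\bx_1) \leq \dots \leq H(\bx_m), \qquad h(\bx_1) \leq \dots \leq h(\bx_m),$$
and, for $1 \leq n \leq m$,
\begin{equation} \label{main_bound}
H(\bx_n) = h(\bx_n) \leq \left( 6 L^{L+3} C^3 (M_{\bS}+1) \right)^L H(F)^{L-1}\, \HH(V)^{6L-5}.
\end{equation}
\end{thm}

The constant in \eqref{main_bound} depends only on $K$, $L$ and $M_{\bS}$, and all heights are at least 1. Hence Theorem~\ref{main} contains \cite[Theorem 1.1]{cfh}, where the exponents are $(9L+11)/2$ and $9L+12$. Our aim is simplicity, and the exponents in \eqref{main_bound} are not the best known over number fields. There Gaudron and R\'emond \cite[Theorem 7.1]{gr} obtain a zero outside $\Z_{\bS}$ with exponents $(L-m+1)/2$ and $2$ (we quote their result as it is stated in \cite[Theorem 1.1]{cf}). Their theorem is part of a general theory of quadratic adelic spaces over algebraic extensions of $\que$, a setting that does not include function fields.

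The proof in \cite{cfh} starts from a small nonsingular zero and a bound for the height of the radical. Over function fields, both come from an analogue of Vaaler's theory, which has to be developed first. The proof then splits off a hyperbolic plane, finds a small basis of its orthogonal complement, and applies polynomial division to the resulting normal form. We need none of these steps, nor Cassels' theorem itself. After reducing to $V = K^L$, we take a zero $\bx$ of least height \emph{among those that satisfy the avoidance condition}. Minimality forces
$$H(\bx) \ll H(F)\, \HH(\Pi)$$
for every two-dimensional subspace $\Pi$ containing $\bx$. Siegel's lemma provides such a subspace with $\HH(\Pi) \ll H(\bx)^{1-1/(L-1)}$, and so $H(\bx) \ll H(F)^{L-1}$.

The individual devices are known, and our contribution is the way they are combined. Descent along a secant is the method of Cassels \cite{cassels} and Davenport \cite{davenport}. Inequality \eqref{down} below is the two-dimensional case of an inequality that underlies \cite{schlickewei} and \cite{vaaler}; compare \cite[Proposition 3.5]{cfh}. The secant construction is used to escape from hyperplanes in \cite{masser}, \cite{linear} and \cite{dietmann}. In particular, Dietmann substitutes it into the product of the linear forms to be avoided, and we make the same substitution in proving \eqref{up}. The passage to $K^L$ through a small basis, and the extra linear form that enforces independence, follow \cite{cfh}.

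Section~\ref{prelim} fixes notation and states the standard facts that we quote. Section~\ref{lemmas} contains three lemmas, none of which involves the zeros of $F$. The descent and the proof of Theorem~\ref{main} are in Section~\ref{proofs}.

\section{Preliminaries} \label{prelim}

\subsection{Notation}
We view $K$ as a separable extension of degree $d$ of $\que$ or of $\ff_q(\tau)$, with $q$ odd. On $\que$ we use the ordinary and the $p$-adic absolute values. On $\ff_q(\tau)$ we use $|f|_\infty = e^{\deg f}$ and $|f|_p = e^{-\deg(p) \operatorname{ord}_p(f)}$ for monic irreducible $p$. For a place $v$ of $K$, let $|\ |_v$ be the absolute value extending one of these, and $d_v$ the local degree. The local degrees above any place of the ground field add up to $d$, and $\prod_v |a|_v^{d_v} = 1$ for $a \in K^\times$. Put
\begin{equation} \label{C}
C = \begin{cases}
|{\mathcal D}_K|^{L/2d} & \text{if $K$ is a number field of discriminant ${\mathcal D}_K$,} \\
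e^{(g+1)L} & \text{if $K$ is a function field of genus $g$.}
\end{cases}
\end{equation}

\subsection{Heights}
For $\bo \neq \bx \in K^n$ let
$$H(\bx) = \prod_v \max_i |x_i|_v^{d_v/d}, \qquad h(\bx) = H(1,\bx).$$
Replacing the maximum by the Euclidean norm at the archimedean places, if there are any, defines $\HH(\bx)$. By the product formula, $H$ and $\HH$ are invariant under scaling, and
$$1 \leq H(\bx) \leq \HH(\bx) \leq \sqrt{n}\, H(\bx).$$
Up to scaling, only finitely many vectors in $K^n$ have height below a given bound (Northcott's property). For a matrix, $H$ means the height of the vector of its entries. It is convenient to set $H(\bo) = 1$.

Most of our estimates are instances of one rule. Let $\ba_1,\dots,\ba_k$ and $\bc$ be vectors or matrices, and let $r \geq 1$. Suppose that each entry of $\bc$ is a sum of at most $r$ terms $\pm \alpha_1 \cdots \alpha_k$, where $\alpha_j$ is an entry of $\ba_j$. The triangle or ultrametric inequality at each place gives
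\begin{equation} \label{rule}
H(\bc) \leq r\, H(\ba_1) \cdots H(\ba_k),
\end{equation}
and the factor $r$ can be omitted over a function field.

The height of a subspace $U \subseteq K^n$ with basis $\bu_1,\dots,\bu_k$ is $\HH(U) = \HH(\bu_1 \wedge \dots \wedge \bu_k)$, the wedge product being the vector of maximal minors of the basis matrix. The zero subspace has height 1. Write $U^\circ$ for the orthogonal complement of $U$ with respect to $\sum X_i Y_i$. Then
\begin{equation} \label{subspace}
\HH(U) \leq \HH(\bu_1) \cdots \HH(\bu_k), \qquad \HH(U^\circ) = \HH(U).
\end{equation}
The first relation is Hadamard's inequality. The second holds because the maximal minors for $U$ and $U^\circ$ agree up to order, signs and a common factor (Brill--Gordan duality; see \cite[Section 2]{null}).

The only substantial theorem on heights that we quote is Siegel's lemma. It is due to Bombieri and Vaaler \cite{bv} for number fields and to Thunder \cite{thunder} for function fields. The two cases are stated together in \cite[Theorem 1.1]{null}, with a constant not exceeding \eqref{C}.

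\begin{thm}[Siegel's lemma] \label{siegel}
A subspace $U \subseteq K^n$ of dimension $k$, where $1 \leq k \leq L$, has a basis $\bu_1,\dots,\bu_k$ with $H(\bu_1) \cdots H(\bu_k) \leq C\, \HH(U)$.
\end{thm}

\subsection{Quadratic forms}
We identify a quadratic form $G$ with its symmetric matrix, which defines $H(G)$, and write $G(\bX,\bY) = \bX^\top G \bY$ and $G(\bX) = G(\bX,\bX)$. A subspace is totally isotropic if $G$ vanishes on it. For a form $G$ on $K^L$ and $\ba, \bs \in K^L$, put
$$\phi(\ba,\bs) = G(\bs)\, \ba - 2 G(\ba,\bs)\, \bs.$$
If $G(\ba) = 0$, then expanding shows that
\begin{equation} \label{identities}
G(\phi(\ba,\bs)) = 0, \qquad \phi(\ba, \alpha \bs + \beta \ba) = \alpha^2 \phi(\ba,\bs) \quad (\alpha,\beta \in K).
\end{equation}
Geometrically, $\phi(\ba,\bs)$ is the second point at which the line through $\ba$ and $\bs$ meets the quadric. For use with \eqref{rule}, note that each coordinate of $\phi(\ba,\bs)$ is a sum of $3L^2$ terms. Up to sign, each term is the product of an entry of $G$, an entry of $\ba$ and two entries of $\bs$.

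\section{Technical lemmas} \label{lemmas}

We begin with the familiar fact that a nonzero polynomial cannot vanish on a large grid.

\begin{lem} \label{grid}
Let $n \geq 1$ be an integer and $R \in K[X_1,\dots,X_L]$ a nonzero polynomial of degree at most $n$. Then $R(\bs) \neq 0$ for some $\bs \in K^L$ with $H(\bs) \leq n$.
\end{lem}

\begin{proof}
For a number field let $E = \{0,1,\dots,n\}$. For a function field let $E$ be the set of polynomials in $\ff_q[\tau]$ of degree at most $\log_q n$. In both cases $|E| > n$, so by induction on the number of variables $R$ does not vanish on all of $E^L$. Every point of $E^L$ has height at most $n$; in the second case this is because $e^{\log_q n} \leq n$, as $q \geq 3$.
\end{proof}

Next, a point of large height lies in a plane of much smaller height.

\begin{lem} \label{plane}
Let $L \geq 2$. Every nonzero $\bx \in K^L$ lies in a two-dimensional subspace $\Pi \subseteq K^L$ with
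$$\HH(\Pi)^{L-1} \leq \left( L^{L/2} C H(\bx) \right)^{L-2}.$$
\end{lem}

\begin{proof}
The hyperplane $(K\bx)^\circ$ has height $\HH(\bx) \leq \sqrt{L}\, H(\bx)$. By Theorem~\ref{siegel} it has a basis $\bw_1,\dots,\bw_{L-1}$ with $\prod_i \HH(\bw_i) \leq L^{L/2} C H(\bx)$. Number the basis so that $\HH(\bw_{L-1})$ is largest, and let $\Pi = (\spn_K \{\bw_1,\dots,\bw_{L-2}\})^\circ$. Then $\bx \in \Pi$, and by \eqref{subspace}
\[
\HH(\Pi) \leq \prod_{i=1}^{L-2} \HH(\bw_i) \leq \Bigl( \prod_{i=1}^{L-1} \HH(\bw_i) \Bigr)^{\frac{L-2}{L-1}}. \qedhere
\]
\end{proof}

The last lemma moves the problem from $V$ to $K^L$. The second half of its proof serves only to keep $N$ out of the constant.

\begin{lem} \label{restrict}
For $F$ and $V$ as in Theorem~\ref{main}, there is an $N \times L$ basis matrix $A$ of $V$ with
$$H(A) \leq C\, \HH(V), \qquad H(A^\top F A) \leq L^2 C^2 H(F)\, \HH(V)^6.$$
\end{lem}

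\begin{proof}
Take the basis of Theorem~\ref{siegel} as the columns of $A$, each scaled to have a coordinate equal to 1. At every place, the largest absolute value of an entry of $A$ is then at most the product of the column maxima, which gives the first bound. If $A$ has $r$ nonzero rows, then \eqref{rule} gives
\begin{equation} \label{gram}
H(A^\top F A) \leq r^2 H(F) H(A)^2.
\end{equation}
Over a function field the factor $r^2$ can be omitted, and we are done.

Over a number field it remains to show that $r \leq L\, \HH(V)^2$. Let $p_1,\dots,p_k$ be the nonzero maximal minors of $A$. Every nonzero row belongs to a nonsingular $L \times L$ submatrix, so $r \leq Lk$. At each place, $\max_i |p_i|_v$ and $(\frac{1}{k} \sum_i |p_i|_v^2)^{1/2}$ are both at least the geometric mean $|p_1 \cdots p_k|_v^{1/k}$. The product formula now gives $\HH(V) \geq \sqrt{k}$.
\end{proof}

\section{Proof of the main result} \label{proofs}

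We first find one zero outside one hypersurface in $K^L$.

\begin{prop} \label{descent}
Let $G$ be a quadratic form on $K^L$, possibly zero, and let $Q \in K[X_1,\dots,X_L]$ be homogeneous of degree $D \geq 1$. Call $\bx \in K^L$ \emph{admissible} if $G(\bx) = 0$ and $Q(\bx) \neq 0$. If an admissible point exists, then there is one with
$$H(\bx) \leq \left( 6 L^{L+1} C D\, H(G) \right)^{L-1}.$$
\end{prop}

\begin{proof}
Let $\bx$ be an admissible point of least height; it is nonzero since $D \geq 1$. If $L = 1$ then $H(\bx) = 1$, so assume $L \geq 2$. Let $\Pi = \spn_K \{\bx,\bt\}$ be the plane of Lemma~\ref{plane}, and let $\Omega$ be the $L \times L$ matrix with columns
$$\bu_i = x_i \bt - t_i \bx \qquad (1 \leq i \leq L).$$
These columns span $\Pi$, because $\bx$ and $\bt$ are linearly independent. The nonzero entries of $\Omega$ are, up to sign, the nonzero coordinates of $\bx \wedge \bt$, so $H(\Omega) \leq \HH(\Pi)$. We claim that
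\begin{equation} \label{claim}
H(\bx) \leq 6 L^2 D\, H(G) H(\Omega).
\end{equation}
Put $\bwy = \phi(\bx,\bt) = G(\bt)\bx - 2G(\bx,\bt)\bt$. By \eqref{identities}, $G(\bwy) = 0$.

Suppose first that $\bwy = \bo$. Then $G(\bt) = G(\bx,\bt) = 0$, so $G$ vanishes on $\Pi$. The polynomial $Q(\Omega \bX)$ is nonzero, since $\bx$ is in the column space of $\Omega$. Lemma~\ref{grid} therefore gives $\bs$ with $H(\bs) \leq D$ and $\Omega \bs$ admissible. By minimality and \eqref{rule}, $H(\bx) \leq H(\Omega \bs) \leq L D\, H(\Omega)$, which implies \eqref{claim}.

Now suppose that $\bwy \neq \bo$. We bound $H(\bwy)$ from both sides. By \eqref{identities} we have $x_i^2 \bwy = \phi(\bx,\bu_i)$ for every $i$. The matrix $(x_i^2 y_j)_{i,j}$ has height exactly $H(\bx)^2 H(\bwy)$, so \eqref{rule} gives $H(\bx)^2 H(\bwy) \leq 3L^2 H(G) H(\bx) H(\Omega)^2$, that is,
\begin{equation} \label{down}
H(\bx) H(\bwy) \leq 3 L^2 H(G) H(\Omega)^2.
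\end{equation}
In the other direction,
\begin{equation} \label{up}
H(\bx) \leq 3L^2 (2D)^2 H(G) H(\bwy).
\end{equation}
This is clear if $G(\bx,\bt) = 0$, for then $\bwy$ is proportional to $\bx$. If $G(\bx,\bt) \neq 0$, then
$$\phi(\bwy,\bx) = -2G(\bwy,\bx)\, \bx = 4 G(\bx,\bt)^2\, \bx$$
is a nonzero multiple of $\bx$. Hence $Q(\phi(\bwy,\bX))$ is a nonzero polynomial of degree $2D$, and by Lemma~\ref{grid} it is nonzero at some $\bs$ with $H(\bs) \leq 2D$. The point $\phi(\bwy,\bs)$ is a zero of $G$ by \eqref{identities}, so it is admissible. Thus $H(\bx) \leq H(\phi(\bwy,\bs))$, and \eqref{up} follows from \eqref{rule}. Multiplying \eqref{down} by \eqref{up}, cancelling $H(\bwy)$ and taking square roots, we obtain \eqref{claim}.

Finally, \eqref{claim} and Lemma~\ref{plane} give
$$H(\bx)^{L-1} \leq \left( 6 L^2 D\, H(G) \right)^{L-1} \left( L^{L/2} C H(\bx) \right)^{L-2}.$$
Cancelling $H(\bx)^{L-2}$ and using $2 + L/2 \leq L+1$ finishes the proof.
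\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\bz \in V \setminus \Z_{\bS}$ be a nontrivial zero of $F$. For each $i$ choose $P_i \in \cS_i$ with $P_i(\bz) \neq 0$, and put $P = P_1 \cdots P_J$. This polynomial is homogeneous of degree at most $M_{\bS}$, and it vanishes on $\Z_{\bS}$ but not at $\bz$. Fix any maximal totally isotropic subspace $W$ of $(V,F)$ containing $\bz$; its height plays no role. Let $A$ be the matrix of Lemma~\ref{restrict}.

Suppose that $1 \leq n \leq m$ and that $\bx_1,\dots,\bx_{n-1}$ have been found. Since $\dim W = m > n-1$, some linear form $\ell$ vanishes at these points but not identically on $W$. Neither $\ell$ nor $P$ vanishes identically on $W$, and $K$ is infinite, so $\ell P$ is nonzero at some point of $W$. That point is a zero of $F$ in $V$. Hence Proposition~\ref{descent} applies to
$$G(\bX) = F(A\bX), \qquad Q(\bX) = \ell(A\bX) P(A\bX),$$
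with $1 \leq D \leq M_{\bS}+1$. Let $\bx$ be the point it provides, and put $\bx_n = A\bx$. This is a zero of $F$ in $V$. It lies outside $\Z_{\bS}$ because $P(\bx_n) \neq 0$, and outside the span of $\bx_1,\dots,\bx_{n-1}$ because $\ell(\bx_n) \neq 0$. By \eqref{rule} and Lemma~\ref{restrict},
$$H(\bx_n) \leq L\, H(A) H(\bx) \leq L C\, \HH(V) \left( 6 L^{L+3} C^3 (M_{\bS}+1) H(F)\, \HH(V)^6 \right)^{L-1},$$
which is at most the right-hand side of \eqref{main_bound}.

Having found $\bx_1,\dots,\bx_m$, scale each of them to have a coordinate equal to 1, so that $h(\bx_n) = H(\bx_n)$, and renumber them in order of increasing height.
\end{proof}

\begin{rem}
If $K$ is a function field, or if the constant is allowed to depend on $N$, then \eqref{gram} gives $H(A^\top F A) \ll H(F) \HH(V)^2$ directly. The same proof then yields $h(\bx_n) \ll H(F)^{L-1} \HH(V)^{2L-1}$.
\end{rem}

\begin{thebibliography}{99}

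\bibitem{bv} E. Bombieri and J. D. Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{cassels} J. W. S. Cassels, \emph{Bounds for the least solutions of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. \textbf{51} (1955), 262--264.

\bibitem{cf} W. K. Chan and L. Fukshansky, \emph{Small representations of integers by integral quadratic forms}, arXiv:1903.05123 (2019).

\bibitem{cfh} W. K. Chan, L. Fukshansky and G. R. Henshaw, \emph{Small zeros of quadratic forms outside a union of varieties}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5587--5612; arXiv:1307.0564.

\bibitem{davenport} H. Davenport, \emph{Note on a theorem of Cassels}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 539--540.

\bibitem{dietmann} R. Dietmann, \emph{Small zeros of quadratic forms avoiding a finite number of prescribed hyperplanes}, Canad. Math. Bull. \textbf{52} (2009), 63--65.

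\bibitem{linear} L. Fukshansky, \emph{Small zeros of quadratic forms with linear conditions}, J. Number Theory \textbf{108} (2004), 29--43.

\bibitem{null} L. Fukshansky, \emph{Algebraic points of small height missing a union of varieties}, J. Number Theory \textbf{130} (2010), 2099--2118; arXiv:0808.2476.

\bibitem{survey} L. Fukshansky, \emph{Heights and quadratic forms: on Cassels' theorem and its generalizations}, arXiv:1204.1938 (2012).

\bibitem{gr} \'E. Gaudron and G. R\'emond, \emph{Espaces ad\'eliques quadratiques}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 211--247.

\bibitem{masser} D. W. Masser, \emph{How to solve a quadratic equation in rationals}, Bull. London Math. Soc. \textbf{30} (1998), 24--28.

\bibitem{schlickewei} H. P. Schlickewei, \emph{Kleine Nullstellen homogener quadratischer Gleichungen}, Monatsh. Math. \textbf{100} (1985), 35--45.

\bibitem{thunder} J. L. Thunder, \emph{Siegel's lemma for function fields}, Michigan Math. J. \textbf{42} (1995), 147--162.

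\bibitem{vaaler} J. D. Vaaler, \emph{Small zeros of quadratic forms over number fields}, Trans. Amer. Math. Soc. \textbf{302} (1987), 281--296.

\end{thebibliography}

\end{document}
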